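\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\lab}{\mathrm{label}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\tg}{\mathrm{tag}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\sel}{\mathsf{prefix\mbox{-}select}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\Bin}{\{\mathtt{0},\mathtt{1}\}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

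\title{A Short Proof of the Equivalence between\\ Suffix Array and Prefix Select Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What does it cost to read an entry of a suffix array that is too large to store? Kempa and Kociumaka (SODA 2026) proved that, for binary texts of $N$ bits, the cost is that of a \emph{prefix select} query on a sequence of short bitstrings. Their equivalence preserves space, construction time, and construction space, and it preserves query time up to an additive $\Oh(\log\log N)$ term, which they later removed. Its harder direction relies on string synchronizing sets and on a separate index for periodic suffixes.

We give a short, self-contained proof.
\begin{itemize}
\item Periodic suffixes need no separate index. The runs of a text have only $\Oh(\sqrt N)$ distinct lengths, and this lets one prefix select instance serve all suffixes.
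\item The only nonelementary tool is linear-time suffix sorting. In each direction, a query becomes one query to the other problem and $\Oh(1)$ operations, so the $\Oh(\log\log N)$ term never arises.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

The suffix array~\cite{MM93} of a length-$n$ text lists its suffixes in lexicographic order. It takes $\Theta(n\log n)$ bits, whereas a binary text takes only $n$. Compressed suffix arrays~\cite{FM05,GV05} close this gap at the price of slower access, and much work has gone into the tradeoff between their size, query time, and construction cost.

Kempa and Kociumaka~\cite{KK26a} showed that this tradeoff is the same as for a problem that does not mention suffixes. In that problem, one stores $m$ bitstrings of about $\log m$ bits each, and a \emph{prefix select} query asks for the $r$th of them that starts with a given string $X$.

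One direction of their equivalence is a direct encoding. The other direction, from suffix array queries to prefix select queries, is imported from~\cite[Theorem~5.2]{KK23}. There, string synchronizing sets~\cite{KK19} reduce the nonperiodic suffixes to prefix select. The periodic suffixes get an index of their own, built from Lyndon roots, exponents, specially constructed bitvectors, and a structure for range counting and selection. Range counting adds $\Oh(\log\log n)$ to the query time. The follow-up paper~\cite{KK26b} removes this term by solving the range counting problem optimally, and it extends the equivalence to all alphabets. These proofs suggest a question:
\begin{center}
\emph{Does the reduction need a second index for periodic suffixes at all?}
\end{center}

\paragraph{Our Results}
It does not. We prove the main theorem of~\cite{KK26a} from scratch, in the form below. Section~\ref{sec:problems} defines the two problems and their input sizes.

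\begin{theorem}[Main result]\label{th:main}
Suppose that one of the problems \textsc{Indexing for Suffix Array Queries} and \textsc{Indexing for Prefix Select Queries} has a data structure that, on inputs of at most $N$ bits,
\begin{itemize}
\item occupies $S(N)$ bits,
\item is built in $P_t(N)$ time and $P_s(N)$ bits of working space, and
\item answers queries in $Q(N)$ time.
\end{itemize}
Then for every $N'$ there is $N=\Oh(N')$ such that the other problem, on inputs of at most $N'$ bits, has a data structure that occupies $\Oh(S(N))$ bits, is built in $\Oh(P_t(N))$ time and $\Oh(P_s(N))$ bits of working space, and answers queries in $\Oh(Q(N))$ time.
\end{theorem}

This is~\cite[Theorem~1.1]{KK26a} with query time $\Oh(Q(N))$ in place of $\Oh(\log\log N+Q(N))$. The sharper bound is already known from~\cite{KK26b}, so our contribution is the proof. It uses no Lyndon roots and no range queries, and it replaces the construction of synchronizing sets with a short greedy argument, given in full. We do not treat larger alphabets or the other equivalences of~\cite{KK26a}.

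\paragraph{Related Work}
Several ingredients are borrowed. Section~\ref{sec:easy} is the reduction of~\cite{KK26a} with minor changes, and absorbing additive overheads through a space lower bound follows~\cite{KK26b}.

Our marked positions are a variant of synchronizing sets~\cite{KK19} and are related to minimizers~\cite{RHH04,SWA03}. Choosing substrings one at a time by averaging goes back to the deterministic construction in~\cite{KK19}, and a greedy rule close to ours is used to design minimizers in~\cite{GTK25}. The order of periodic suffixes in Lemma~\ref{lm:keys} and its use for sorting sampled suffixes also come from~\cite{KK19}.

Recovering nonperiodic suffixes by prefix select is the idea of~\cite{KK23}, and a similar step appears in indexes based on prefix-free parsing~\cite{BCG20,BGK19}. Describing one part of a suffix array as a shifted copy of another goes back to M\"akinen~\cite{Mak03}. The $\Oh(\sqrt n)$ bound on the number of distinct lengths is folklore. To our knowledge, its use here to eliminate the periodic index (Lemmas~\ref{lm:buckets} and~\ref{lm:segments}) is new.

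\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the harder reduction. Section~\ref{sec:equiv} contains both reductions and the proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Strings are indexed from $1$, and logarithms are binary. We write $\rev{X}$ for the reverse of $X$ and $\prec$ for the lexicographic order, in which a proper prefix of a string is smaller than the string. An integer $p\ge1$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever both symbols exist, and $\per(X)$ is the smallest period. A set of strings is \emph{prefix-free} if no member is a prefix of another.

\subsection{Suffix Array}

The entry $\SA_T[i]$ of the \emph{suffix array} of $T$ is the starting position of the $i$th smallest nonempty suffix of $T$.

\begin{theorem}[\cite{KSB06}]\label{th:sort}
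The suffix array of a string of length $q$ over the alphabet $[1\dd q]$ can be computed deterministically in $\Oh(q)$ time and $\Oh(q)$ words of space.
\end{theorem}

\subsection{Prefix Queries}

Let $W[1\dd m]$ be a sequence of bitstrings of length $\ell=1+\lfloor\log m\rfloor$, and let $X\in\Bin^{\le\ell}$. We denote by $\cnt_W(X)$ the number of indices $i$ such that $X$ is a prefix of $W[i]$, and by $\sel_W(r,X)$ the $r$th smallest of these indices.

\begin{observation}\label{ob:count}
All values $\cnt_W(X)$ can be tabulated in $\Oh(m)$ time and words.
\end{observation}
\begin{proof}
There are fewer than $2^{\ell+1}\le4m$ strings $X$. A scan of $W$ gives the values for $|X|=\ell$, and the others follow from $\cnt_W(X)=\cnt_W(X\mathtt0)+\cnt_W(X\mathtt1)$.
\end{proof}

\subsection{Model of Computation}

We use the word RAM with words of $\Theta(\log N)$ bits, where $N$ bounds the input size. Strings are \emph{packed}, so $\Oh(\log N)$ consecutive bits can be read or written in constant time. Radix sort orders $q$ integers of $\Oh(\log n)$ bits in $\Oh(q+\sqrt n)$ time and words. All bounds are worst-case, and our reductions are deterministic. Data structures are self-contained: the preprocessing reads a read-only input and writes the structure into its working memory, and a query sees only the structure.

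\section{Technical Overview}\label{sec:overview}

Let $\tau$ be a small constant fraction of $\log n$. We mark $\Oh(n/\tau)$ positions of the text, each according to the $4\tau$ symbols that start there, and sort the marks by the suffixes that follow them. Suffixes that look alike up to their next mark form an interval of the suffix array, called a \emph{bucket}, and within it they appear in the order of their marks. So each bucket is a subsequence of the sorted marks, shifted by the distance $d$ to the mark.

Outside periodic regions, $d<2\tau$. A bucket then consists of the marks that have a given right context and are preceded by $d$ given symbols. If we store the left context of each mark in reverse, this is a prefix condition.

A periodic region, or \emph{run}, has one mark, at its end. Here a bucket consists of the runs that end in a given way and are longer than $d$. There can be $\Theta(n)$ such buckets, too many to list, but the runs have only $\Oh(\sqrt n)$ distinct lengths. We use this fact twice.
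\begin{itemize}
\item Being longer than $d$ is a threshold on the rank of the run's length among the distinct lengths. In unary, a threshold is again a prefix condition. We cut the unary codes into pieces of $\tau$ bits, and the index of a piece needs only about $\frac12\log n$ bits.
\item While $d$ stays between two consecutive run lengths, the buckets repeat with the period of the run, up to a shift. One period suffices to describe them all.
\end{itemize}
The suffix array thus splits into $\Oh(n^{3/4})$ segments, few enough to be handled one by one.

\section{Equivalence of Suffix Array and Prefix Select Queries}\label{sec:equiv}

\subsection{Problem Definitions}\label{sec:problems}

\begin{framed}
\noindent\textsc{Indexing for Suffix Array Queries}\\
\textbf{Input:} A packed text $T\in\Bin^n$. Its size is $n$ bits.\\
\textbf{Query:} Given $i\in[1\dd n]$, return $\SA_T[i]$.

\medskip
\noindent\textsc{Indexing for Prefix Select Queries}\\
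\textbf{Input:} A sequence $W[1\dd m]$ of packed bitstrings of length $\ell=1+\lfloor\log m\rfloor$. Its size is $m\ell$ bits.\\
\textbf{Query:} Given a packed $X\in\Bin^{\le\ell}$ and $r\in[1\dd\cnt_W(X)]$, return $\sel_W(r,X)$.
\end{framed}

\subsection{Reducing Prefix Select to Suffix Array Queries}\label{sec:easy}

\subsubsection{Problem Reduction}

Let $s(i)$ be the $\ell$-bit representation of $i\in[1\dd m]$, written with $\mathtt3$ and $\mathtt4$ in place of $\mathtt0$ and $\mathtt1$. Let $U$ be the concatenation of the blocks $\rev{W[i]}\cdot\mathtt2\cdot s(i)$ for $i=1,\dots,m$, each of length $\beta=2\ell+1$. For $X\in\Bin^{\le\ell}$, let $b(X)$ be the sum of $\cnt_W(Y)$ over all $Y\in\Bin^{\le\ell}$ with $\rev{Y}\mathtt2\prec\rev{X}\mathtt2$.

\begin{lemma}\label{lm:easy}
For $r\in[1\dd\cnt_W(X)]$, position $\SA_U[b(X)+r]$ lies in block number $\sel_W(r,X)$.
\end{lemma}
\begin{proof}
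The suffixes of $U$ that start with $\mathtt0$, $\mathtt1$, or $\mathtt2$ precede all others. There is one for each pair $(X,i)$ such that $X$ is a prefix of $W[i]$. It starts in block $i$ and has the prefix $\rev{X}\cdot\mathtt2\cdot s(i)$. The strings $\rev{X}\mathtt2$ form a prefix-free set, so these suffixes are ordered first by $\rev{X}\mathtt2$ and then by $i$.
\end{proof}

\subsubsection{Alphabet Reduction}

Encode each symbol $a\in[0\dd4]$ by the nine bits $\varphi(a)=\mathtt{11}\,\mathtt0^{5-a}\,\mathtt1\,\mathtt0^{a+1}$, and let $T=\varphi(U)$.

\begin{lemma}\label{lm:code}
For $i\in[1\dd|U|]$, we have $\SA_T[8|U|+i]=9\cdot\SA_U[i]-8$.
\end{lemma}
\begin{proof}
The string $\mathtt{11}$ occurs in $T$ exactly at the starts of codewords, so the suffixes starting there are the $|U|$ largest. Since $\varphi$ is increasing and has fixed length, they are ordered as the suffixes of $U$.
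\end{proof}

\subsubsection{Summary}

\begin{theorem}\label{th:easy}
Given $W[1\dd m]$, we can compute in $\Oh(m)$ time and words a binary text $T$ of length $\Oh(m\ell)$ and a table with which every prefix select query on $W$ takes one suffix array query on $T$ and $\Oh(1)$ operations.
\end{theorem}
\begin{proof}
\emph{Components.} We store $m$ and all values $b(X)$.

\step{Implementation of queries}
By Lemmas~\ref{lm:easy} and~\ref{lm:code},
\[
\sel_W(r,X)=\big\lceil\SA_T[8m\beta+b(X)+r]\,/\,(9\beta)\big\rceil .
\]

\step{Construction algorithm}
Apply Observation~\ref{ob:count}, and traverse in post-order the complete binary trie of depth $\ell$, viewing its nodes as the strings $\rev{X}$. The traversal meets the strings $\rev{X}\mathtt2$ in increasing order, so $b(X)$ is a running sum of counts. It maintains $X$ and $\varphi(\rev{X})$ in constant time per step, and we tabulate the latter. The strings $\varphi(s(i))$ are tabulated in the same way. Each block of $T$ is then written in constant time.
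\end{proof}

\subsection{Reducing Suffix Array to Prefix Select Queries}\label{sec:hard}

\subsubsection{Preliminaries}

Append to the input a symbol $\$\prec\mathtt0$ and call the result $T[1\dd n]$. This only adds one entry at the front of the suffix array. We assume that $n$ exceeds a suitable constant, as otherwise we can store the suffix array.

Extend $T$ to all integer positions by $T[j+n]=T[j]$, identify positions modulo $n$, and let $T_j$ be the infinite string $T[j]T[j+1]\cdots$. Since $\$$ is unique, the strings $T_1,\dots,T_n$ are distinct, and $\SA_T$ lists them in increasing order.

Let $\tau=\lfloor\frac1{32}\log n\rfloor$. There are at most $4^{6\tau}\le n^{3/8}$ strings of length at most $6\tau$ over $\{\$,\mathtt0,\mathtt1\}$. Any function of them computable in $\tau^{\Oh(1)}$ time, such as the reverse or the smallest period, can therefore be tabulated in $\Oh(\sqrt n)$ time. With such a table we repack $T$ in $\Oh(n/\tau)$ time, using two bits per symbol and keeping $\Oh(\tau)$ symbols of the extension on each side.

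\begin{definition}[Grams and runs]
A \emph{gram} is a string of length $3\tau$. It is \emph{periodic} if it has a period at most $\tau$. A position $j$ is periodic if the gram $G_j=T[j\dd j+3\tau)$ is periodic. A \emph{run} is a maximal interval of periodic positions, and its \emph{length} is the number of these positions.
\end{definition}

Position $n$ is nonperiodic because $\$$ is unique, so all runs are finite.

\begin{lemma}\label{lm:overlap}
Let $j$ and $j'$ be periodic positions with $|j-j'|\le\tau$. Every period $p\le\tau$ of $G_j$ is a period of the fragment of $T$ spanned by $G_j$ and $G_{j'}$.
\end{lemma}
\begin{proof}
By left-right symmetry, assume $j<j'$, and let $q=\per(G_{j'})\le\tau$. Suppose that $T[j\dd i)$ has period $p$, where $i\in[j+3\tau\dd j'+3\tau)$. As $i-p-q\ge j+\tau\ge j'$, we have
\[
T[i]=T[i-q]=T[i-q-p]=T[i-p],
\]
where the outer equalities hold within $G_{j'}$. The claim follows by induction on $i$.
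\end{proof}

\begin{corollary}\label{cr:runs}
There are at most $n/\tau$ runs. If $p\le\tau$ is a period of some gram of a run $[a\dd e]$, then $T[a\dd e+3\tau)$ has period $p$, and $T[e+3\tau]\ne T[e+3\tau-p]$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lm:overlap}, all positions between two periodic positions at distance at most $\tau$ are periodic. Hence every run is followed by at least $\tau$ nonperiodic positions. The lemma also passes the period $p$ from each gram of the run to its neighbors in the run, and any two symbols of $T[a\dd e+3\tau)$ at distance $p$ lie in one of these grams. Finally, $T[e+3\tau]=T[e+3\tau-p]$ would make $e+1$ periodic.
\end{proof}

In particular, the grams of a run $[a\dd e]$ have a common smallest period $p$. The \emph{sign} of the run is $-1$ if $T[e+3\tau]\prec T[e+3\tau-p]$, and $+1$ otherwise.

\subsubsection{The Marked Positions}

A \emph{window} is a string of length $4\tau$. The window $C_j=T[j\dd j+4\tau)$ contains the $\tau+1$ grams $G_j,\dots,G_{j+\tau}$. Given a set $M$ of windows, we call $j$ \emph{marked} if $C_j\in M$.

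\begin{proposition}\label{pr:marks}
In $\Oh(n/\tau)$ time and words, we can compute a set $M$ of windows and the increasing list of marked positions in $[1\dd n]$, so that:
\begin{enumerate}
\item for every run $[a\dd e]$, the marked positions in $[a-1\dd e]$ are exactly $a-1$ and $e$;
\item for every nonperiodic $j$, some position in $[j\dd j+2\tau)$ is marked;
\item at most $4n/\tau$ positions in $[1\dd n]$ are marked.
\end{enumerate}
\end{proposition}
\begin{proof}
First put into $M$ every window in which exactly one of the first two grams is periodic. This marks the positions $a-1$ and $e$ of every run and no others, so it marks at most $2n/\tau$ positions.

Call a window \emph{plain} if none of its grams is periodic. The grams of a plain window are distinct, because a gram that occurs twice at distance $p\le\tau$ has period $p$. The \emph{weight} of a window $C$ is the number of $j\in[1\dd n]$ with $C_j=C$. Declare all plain windows \emph{active}, and repeat the following round while some window is active.
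\begin{quote}
For a gram $G$, let $x(G)$ be the total weight of the active windows that start or end with $G$, and let $y(G)$ be the total weight of those that contain $G$. Among the grams contained in active windows, pick one with $x(G)\le\frac2{\tau+1}\,y(G)$. Add to $M$ the active windows that start or end with $G$, and deactivate all windows that contain $G$.
\end{quote}
Such a gram exists, since an active window contributes its weight to two of the values $x(G)$ and to $\tau+1$ of the values $y(G)$. A round marks $x(G)$ positions and deactivates weight $y(G)$. The total weight is at most $n$, so the rounds mark at most $2n/\tau$ positions, none of them periodic. This proves Items~1 and~3.

For Item~2, let $j$ be nonperiodic. If $[j\dd j+2\tau)$ contains a periodic position, then the position before the first one is marked. Otherwise, the windows $C_j,\dots,C_{j+\tau-1}$ are plain. Consider the first round that picks one of their grams, say $G_i$ with $i\in[j\dd j+2\tau)$. All these windows are active when that round begins. The round marks $i$ if $i<j+\tau$, and it marks $i-\tau$ otherwise.

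It remains to bound the time. Cut $[1\dd n]$ into blocks of $\tau$ positions, and handle an incomplete last block directly. The windows starting in a block are determined by a string of length $5\tau$. We count how many blocks have each such string, and then add each count to the weights of the $\tau$ corresponding windows. There are at most $4^{3\tau}$ rounds, each taking $4^{4\tau}\tau^{\Oh(1)}$ time, which is $\Oh(\sqrt n)$ in total. Finally, we tabulate the marked offsets for every string of length $5\tau$ and scan the blocks again.
\end{proof}

Let $e(j)$ be the first marked position at or after $j$, and let $d(j)=e(j)-j$. If $j$ is periodic, then $e(j)$ is the end of its run. Otherwise, $d(j)<2\tau$.

\begin{definition}[Labels and keys]
A \emph{label} is either a periodic gram, or a string of length less than $6\tau$ that starts with a nonperiodic gram and has exactly one occurrence of a window from $M$, located at its end. The labels form a prefix-free set. Each $T_j$ starts with a label, denoted $\lab(j)$: it is $G_j$ if $j$ is periodic, and $T[j\dd e(j)+4\tau)$ otherwise. Let $\theta(j)$ be the sign of the run containing $j$, or $0$ if $j$ is nonperiodic, and let
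\[
\key(j)=\big(\lab(j),\ \theta(j),\ -\theta(j)\,d(j)\big).
\]
Keys are compared lexicographically.
\end{definition}

For a periodic gram $G$, let $\widehat G$ be the infinite string with prefix $G$ and period $\per(G)$.

\begin{lemma}\label{lm:keys}
If $\key(j)<\key(j')$, then $T_j\prec T_{j'}$. If $\key(j)=\key(j')$, then $d(j)=d(j')$ and $T[j\dd e(j)]=T[j'\dd e(j')]$, so $T_j$ and $T_{j'}$ compare as $T_{e(j)+1}$ and $T_{e(j')+1}$ do.
\end{lemma}
\begin{proof}
Different labels decide the comparison, as neither is a prefix of the other. If $j$ and $j'$ are nonperiodic and have the same label, then their keys are equal, and the label determines $d(j)$ and $T[j\dd e(j)]$.

Suppose that both have the periodic label $G$. By Corollary~\ref{cr:runs}, $T_j$ agrees with $\widehat G$ on exactly its first $3\tau+d(j)$ symbols, and $T_j\prec\widehat G$ if and only if $\theta(j)=-1$. The same holds for $j'$. Among strings smaller than $\widehat G$, a longer agreement gives a larger string. Among strings larger than $\widehat G$, it gives a smaller one. Both claims follow.
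\end{proof}

\begin{corollary}\label{cr:sorted}
The marked positions $e$ can be sorted by $T_{e+1}$ in $\Oh(n/\tau)$ time and words.
\end{corollary}
\begin{proof}
Let $e_1<\dots<e_q$ be the marked positions in $[1\dd n]$, and let $e_{q+1}=e_1+n$. Since $e(e_i+1)=e_{i+1}$, each $\key(e_i+1)$ can be computed in constant time. With its label padded to $6\tau$ symbols, a key is an $\Oh(\log n)$-bit integer, so radix sort replaces these keys by their ranks. Let $R[1\dd q]$ be the resulting string. By repeated use of Lemma~\ref{lm:keys}, the rotations of $R$ are distinct and are ordered as the strings $T_{e_i+1}$. We sort them by applying Theorem~\ref{th:sort} to $RR$.
\end{proof}

\subsubsection{Problem Reduction}

Let $\lambda_1<\dots<\lambda_K$ be the distinct lengths of runs, and let $\lambda_0=0$. A run of length $\lambda_v$ has \emph{level} $v$. A level never exceeds the length, and runs are disjoint. Hence the levels of all runs sum to at most $n$, and $K\le\sqrt{2n}$. The runs can be read off the list of marked positions, and radix sort gives their levels.

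In the bitstrings below, each symbol of $T$ takes two bits, and $\langle t\rangle$ is the integer $t\le K$ written with $\lceil\frac12\log n\rceil+1$ bits. Let $\tg(0)=\mathtt{00}$, $\tg(-1)=\mathtt{01}$, and $\tg(+1)=\mathtt{10}$.

\begin{definition}[The prefix select instance]\label{def:W}
Go through the marked positions $e$ in the order of Corollary~\ref{cr:sorted}. Each $e$ appends to $W$ the string
\[
\tg(0)\cdot C_e\cdot\rev{T[e-2\tau\dd e)} .
\]
If $e$ ends a run of sign $\theta$ and level $v$, it also appends, for each $t\in[0\dd\lfloor v/\tau\rfloor]$, the string
\[
\tg(\theta)\cdot G_e\cdot\langle t\rangle\cdot\mathtt1^{\min(\tau,\,v-t\tau)} .
\]
Let $E[i]$ be the position that appended $W[i]$. Finally, append $\lceil n/\tau\rceil$ dummy strings $\mathtt{11}$, let $m=|W|$, and pad all strings on the right with zeros to length $\ell=1+\lfloor\log m\rfloor$.
\end{definition}

There are at most $4n/\tau$ strings of the first form and $2n/\tau$ of the second, so $m=\Theta(n/\tau)$ and $m\ell=\Oh(n)$. Before padding, the strings have at most $\max(12\tau,\,7\tau+\frac12\log n)+4$ bits. This is below $\log(n/\tau)\le\ell$ for large $n$, so $W$ is a valid instance, and the same bound covers the query strings used below. Each string is produced in constant time.

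The \emph{bucket} of a key is the list of positions $j$ with this key, ordered by $T_j$. By Lemma~\ref{lm:keys}, $\SA_T$ is the concatenation of all buckets in the order of their keys. Let $L(Z,d)$ be the list of positions
\[
E[\sel_W(r,Z)]-d\qquad\text{for }r=1,\dots,\cnt_W(Z).
\]

\begin{lemma}\label{lm:buckets}
Every bucket is a list $L(Z,d)$, as follows.
\begin{enumerate}
\item For a label $UC$ with $C\in M$, the bucket of $(UC,0,0)$ is $L(Z,d)$ with $d=|U|$ and $Z=\tg(0)\cdot C\cdot\rev U$.
\item For a periodic gram $G$, a sign $\theta$, and $d\in[\lambda_{u-1}\dd\lambda_u)$ with $u\in[1\dd K]$, the bucket of $(G,\theta,-\theta d)$ is $L(Z,d)$ with
\[
Z=\tg(\theta)\cdot\widehat G(d\dd d+3\tau]\cdot\langle\lfloor u/\tau\rfloor\rangle\cdot\mathtt1^{u\bmod\tau}.
\]
\end{enumerate}
All other keys have empty buckets.
\end{lemma}
\begin{proof}
Every position has a key of one of these forms, because no run is longer than $\lambda_K$. In both cases, a position $j$ in the bucket has $e(j)=j+d$. By Lemma~\ref{lm:keys}, the bucket is ordered as these marked positions are ordered in $W$. Moreover, a marked position $e$ appends at most one string with prefix $Z$. It thus suffices to show that $e$ appends such a string if and only if $e-d$ has the given key.

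In Case~1, both conditions say that $UC$ occurs at position $e-d$.

In Case~2, $e$ appends such a string exactly when it ends a run of sign $\theta$ whose last gram is $G_e=\widehat G(d\dd d+3\tau]$ and whose level is at least $\tau\lfloor u/\tau\rfloor+(u\bmod\tau)=u$. Since $\lambda_{u-1}\le d<\lambda_u$, the level is at least $u$ if and only if the run is longer than $d$, that is, if and only if it contains $e-d$.

For a run that contains $e-d$, the conditions $G_e=\widehat G(d\dd d+3\tau]$ and $G_{e-d}=G$ are equivalent. Indeed, by Corollary~\ref{cr:runs}, either one makes $\per(G)$ a period of $T[e-d\dd e+3\tau)$, and so makes this fragment a prefix of $\widehat G$. Altogether, $e$ appends a string with prefix $Z$ if and only if $e-d$ lies in a run of sign $\theta$ that ends at $e$ and has $G_{e-d}=G$. This says that $\key(e-d)=(G,\theta,-\theta d)$.
\end{proof}

\begin{lemma}\label{lm:segments}
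In $\Oh(n/\tau)$ time and words, we can partition $[1\dd n]$ into $\Oh(n^{3/4})$ nonempty intervals, called \emph{segments}, and compute for each segment $[b\dd b')$ a description of one of two kinds:
\begin{itemize}
\item a \emph{select segment} has a pair $(Z,d)$ such that $\SA_T[b\dd b')$ is the list $L(Z,d)$;
\item a \emph{copy segment} has a pair $(c,\delta)$ such that $c\ge1$, the interval $[b-c\dd b)$ is covered by select segments, and $\SA_T[i]\equiv\SA_T[i-c]+\delta\pmod n$ for all $i\in[b\dd b')$.
\end{itemize}
\end{lemma}
\begin{proof}
By Observation~\ref{ob:count} and Lemma~\ref{lm:buckets}, the size of a bucket is a table entry $\cnt_W(Z)$. Enumerate the labels in lexicographic order by testing all strings of length less than $6\tau$. We produce the segments from left to right and discard the empty ones.

A label that ends with a window from $M$ has one bucket, which becomes a select segment.

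For a periodic label $G$ with $p=\per(G)$, group the buckets by the pair $(\theta,u)$ of Lemma~\ref{lm:buckets}. Each group is contiguous in the order of keys: first come the groups with $\theta=-1$ and $u=1,\dots,K$, and then those with $\theta=+1$ and $u=K,\dots,1$. Let $B_1,\dots,B_g$ be the buckets of one group in this order, where $g=\lambda_u-\lambda_{u-1}$. From one bucket to the next, $d$ changes by $-\theta$, while $Z$ depends only on $d\bmod p$. Therefore,
\[
B_{t+p}\ \text{is the list}\ B_t\ \text{with $\theta p$ added to every element}\qquad(1\le t\le g-p).
\]
We make $B_1,\dots,B_{\min(p,g)}$ select segments. If $g>p$, the remaining buckets together form one copy segment, with
\[
c=\sum_{t=1}^p|B_t|,\qquad\delta=\theta p,\qquad\text{and length}\quad\sum_{t=1}^p\Big\lfloor\frac{g-t}{p}\Big\rfloor\cdot|B_t| .
\]
This description is correct because any $p$ consecutive buckets of the group have total size $c$. If $c=0$, the segment is empty.

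A group yields at most $\tau+1$ segments and takes $\Oh(\tau^2)$ time. Over all labels, there are at most $4^{3\tau}\cdot2K=\Oh(n^{11/16})$ groups, and there are at most $n^{3/8}$ labels. Both bounds follow.
\end{proof}

\subsubsection{Summary}

\begin{theorem}\label{th:hard}
Given a packed binary text of length $n\ge2$, we can compute in $\Oh(n/\log n)$ time and words a prefix select instance $W$ of $\Oh(n)$ bits and a structure with which every suffix array query takes at most one prefix select query on $W$ and $\Oh(1)$ operations.
\end{theorem}
\begin{proof}
As above, we work with the text $T$ that ends with $\$$; entry $i$ for the original text is $\SA_T[i+1]$.

\step{Components}
We store the array $E$, the array of segments with their starts and descriptions, and a length-$n$ bitvector that marks the starts. For every $\tau$-bit chunk of the bitvector, we store the number of ones before it, and we keep a table with the number of ones in every $\tau$-bit string. This takes $\Oh(n/\tau)$ words and finds the segment containing a given index in constant time.

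\step{Implementation of queries}
To compute $\SA_T[i]$, find the segment $[b\dd b')$ that contains $i$. If it is a select segment, then
\[
\SA_T[i]\equiv E[\sel_W(i-b+1,Z)]-d\pmod n,
\]
and this query is valid because $i-b+1\le\cnt_W(Z)$. If it is a copy segment, let $h=1+\lfloor(i-b)/c\rfloor$. Then
\[
\SA_T[i]\equiv\SA_T[i-hc]+h\delta\pmod n,
\]
and the index $i-hc\in[b-c\dd b)$ lies in a select segment, so the first formula applies to it. We return the representative in $[1\dd n]$.

\step{Construction algorithm}
Apply Proposition~\ref{pr:marks} and Corollary~\ref{cr:sorted}, write $W$ and $E$ as in Definition~\ref{def:W}, and apply Lemma~\ref{lm:segments}. Then set one bit per segment in a zeroed bitvector and scan its chunks. Every step takes $\Oh(n/\tau)=\Oh(n/\log n)$ time and words, and none of them asks a prefix select query.
\end{proof}

\subsection{Summary}

It remains to check that the additive costs of the two reductions are dominated by the cost of any data structure.

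\begin{lemma}\label{lm:lower}
Every data structure for either problem has $S(N)=\Omega(N)$, $P_s(N)=\Omega(N)$, and $P_t(N)=\Omega(N/\log N)$.
\end{lemma}
\begin{proof}
Each problem has $2^{\Omega(N)}$ inputs of at most $N$ bits that can be told apart by queries valid for all of them. For suffix arrays, take the length-$N$ texts with exactly $\lfloor N/2\rfloor$ zeros; the first $\lfloor N/2\rfloor$ entries are the positions of the zeros. For prefix select, take the largest $m$ with $m(1+\lfloor\log m\rfloor)\le N$ and the $m!$ orderings of $m$ fixed distinct strings; the queries with $r=1$ recover the ordering.

These inputs need distinct structures. Hence some structure has $\Omega(N)$ bits, and it is written in the working memory. Moreover, $t$ steps can produce only $2^{\Oh(t\log N)}$ different memory contents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorems~\ref{th:easy} and~\ref{th:hard} turn an input of at most $N'$ bits for either problem into an input of at most $N=\gamma N'$ bits for the other, where $\gamma$ is an absolute constant. We build the assumed data structure on the new input. The reduction adds $\Oh(N/\log N)$ preprocessing time, and it adds $\Oh(N/\log N)$ words, that is, $\Oh(N)$ bits, to the working space and to the final structure. By Lemma~\ref{lm:lower}, the totals are $\Oh(P_t(N))$ time, $\Oh(P_s(N))$ bits of working space, and $\Oh(S(N))$ bits of space. A query takes $Q(N)+\Oh(1)=\Oh(Q(N))$ time.
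\end{proof}

\end{document}
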